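\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cA}{{\cal A}}

\begin{document}

\begin{center}
{\Large\bf A Top Spin Sum Rule for Kaluza-Klein Graviton Exchange at Hadron Colliders}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study what top spin correlations can reveal about virtual Kaluza-Klein gravitons at Born level, for any graviton spectrum and any parton distributions. The helicity asymmetry proposed as a signal can never shift by more than $38m_t^2/5p_T^2$. We construct a combination of correlation coefficients which vanishes identically in QCD and whose graviton signal has no such suppression. At large $p_T$ it gives the largest deviation available to any spin observable. One of its angular moments vanishes in the Standard Model even with photon and $Z$ exchange included. We also express the real part of the graviton amplitude by normalized spin correlations, with the parton distributions eliminated. Finally, for the interference with QCD, we prove that spin measurements increase the Fisher information by at most a factor $1+2m_t^2/p_T^2$, where the constant 2 is sharp.
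\end{abstract}

\section{Introduction}

If gravity propagates in extra spatial dimensions, its fundamental scale $M_D$ may lie far below the four-dimensional Planck scale. This happens with the large flat dimensions of Arkani-Hamed, Dimopoulos and Dvali (ADD) \cite{ADD}, and a low effective scale also arises in the warped geometry of Randall and Sundrum (RS) \cite{RS}. In both cases a tower of Kaluza-Klein (KK) gravitons couples to the energy-momentum tensor of the Standard Model (SM). In the ADD model, their exchange gives amplitudes of order $s^2/M_D^4$ \cite{GRW}.

Top quarks pass their spins on to their decay products, so top-antitop production can probe the spin structure of this exchange. The full spin correlation matrix \cite{BHS} has now been measured at the Large Hadron Collider (LHC) in bins of invariant mass and scattering angle \cite{CMSspin}.

Arai, Okada, Smolek and \v{S}im\'ak computed the production density matrix for QCD plus graviton exchange in the ADD model \cite{AOSS1}, and later in the RS model \cite{AOSS2}. For one set of parton distribution functions (PDFs), they found that the inclusive helicity asymmetry $\cA$ in the ADD model departs appreciably from its SM value if $M_D\lesssim2$ TeV. Spin-2 resonances were studied further in Ref.~\cite{FM}, and at next-to-leading order in Ref.~\cite{Gao}. The work closest to ours is that of Baumgart and Tweedie \cite{BT1,BT2}, who advocated transverse spin correlations. They observed that a spin-2 resonance gives the same pattern as a vector resonance when produced from gluons, and a different one when produced from quarks. Interference with electroweak amplitudes has been studied for lepton and photon colliders \cite{Lee}, recently in terms of entanglement \cite{AMO}. The trace distance \cite{FLM} and the quantum Fisher information \cite{Ai} have been proposed as general measures of the sensitivity of spin observables.

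Our aim is to replace predictions for particular observables, spectra and PDFs by statements valid for all of them. We keep the top mass and the interference with the SM continuum exactly, and obtain four results.
\begin{enumerate}
\item The asymmetry $\cA$ decouples as $m_t^2/p_T^2$, however strong the graviton exchange is, Eq.~\eqref{ceiling}.
\item There is a combination $\Omega$ of correlation coefficients that vanishes in QCD for all PDFs, much like the Lam-Tung combination in lepton pair production \cite{LT}. Its graviton signal, Eq.~\eqref{Omega}, gains a factor $p_T^2/m_t^2$ over that of $\cA$ and is asymptotically optimal, Eq.~\eqref{optimal}. One of its moments is a null test of the SM including photon and $Z$ exchange, Eq.~\eqref{moment}.
\item Normalized spin correlations at three angles determine the real part of the graviton amplitude without any PDF input, Eq.~\eqref{inversion}.
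\item For the interference with QCD, a sharp bound limits what any spin measurement can add to the differential cross section, Eq.~\eqref{fisher}.
\end{enumerate}
The vanishing of $\Omega$ in pure QCD can be checked from the known leading-order matrices \cite{AN}, though we have not seen it stated. To our knowledge the statements about gravitons are new. They are Born-level results, and we do not derive a new exclusion limit.

Sec.~2 sets up the spin observables. The amplitudes and the density matrix are presented in Sec.~3. We derive the four results in Sec.~4, illustrate them in Sec.~5, and conclude in Sec.~6. The Appendix contains the calculation of the amplitudes.

\section{Spin correlation}

We work in the $t\bar t$ rest frame, with a beam along $\hat z$ and the top quark along $\hat k=(\sin\theta,0,\cos\theta)$. Together with $\hat r=(\cos\theta,0,-\sin\theta)$ and $\hat n=\hat y$, this gives a triad which we use for both spins. We write
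\begin{equation}
c=\cos\theta,\quad \tau=\frac{2m_t}{\sqrt s},\quad \beta=\sqrt{1-\tau^2},\quad D=1-\beta^2c^2,\quad \frac{m_t}{p_T}=\frac{\tau}{\beta\sin\theta},
\end{equation}
where $\sqrt s$ is the pair mass and $p_T$ is the top transverse momentum.

Let $R^g$ and $R^q$ be the production density matrices for $gg$ and $q\bar q$ collisions, averaged over initial spins and colors. With parton luminosities $L_g(s),L_q(s)\ge0$, we have
\begin{equation}
R=L_gR^g+\sum_qL_qR^q,\qquad \frac{d\sigma}{ds\,dc}=\frac{\beta}{32\pi s}\Tr R,\qquad \rho=\frac{R}{\Tr R}.
\label{hadron}
\end{equation}
The luminosities are left arbitrary. They and the couplings are evaluated at scales that depend only on $s$. In $pp$ collisions with symmetric cuts on the pair rapidity, the quark comes from either beam with equal probability. Reversing the beam sends $(c,\hat r,\hat n)$ to $(-c,-\hat r,-\hat n)$. The diagonal elements of $R^q$ in the basis below, and its $rn$ element, therefore enter \eqref{hadron} only through their parts even in $c$.

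The correlation matrix is $C_{ij}=\Tr[\rho\,\sigma_i\otimes\sigma_j]$. In the dilepton channel, the lepton directions $\ell^\pm$ in the parent rest frames have the distribution \cite{BHS,AN}
\begin{equation}
\frac{1}{(4\pi)^2}\left(1+B^+\!\cdot\ell^+-B^-\!\cdot\ell^--\ell^+\!\cdot C\cdot\ell^-\right),
\label{leptons}
\end{equation}
where $B^\pm$ are the polarizations. Thus $C_{ij}=-9\langle\ell^+_i\ell^-_j\rangle$.

A convenient orthonormal basis consists of the spin singlet $\ket0$ and the triplet states $\ket i=(\sigma_i\otimes1)\ket0$, $i=r,n,k$. The elements $\rho_{0i}$ will vanish, and the Pauli algebra then gives
\begin{equation}
C_{ij}=(1-2\rho_{00})\delta_{ij}-2\,\re\rho_{ij},\quad
\rho_{00}=\frac{1-\Tr C}{4},\quad \rho_{ii}=\frac{1+\Tr C}{4}-\frac{C_{ii}}2 .
\label{dictionary}
\end{equation}
Like-helicity pairs span $\ket0,\ket k$, and unlike-helicity pairs span $\ket r,\ket n$. The asymmetry of Ref.~\cite{AOSS1} is therefore
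\begin{equation}
\cA=\rho_{00}+\rho_{kk}-\rho_{rr}-\rho_{nn}=-C_{kk}.
\end{equation}
The observable that we propose is
\begin{equation}
\Omega\equiv\sin^2\theta\,(1+C_{kk})-(1+\cos^2\theta)(C_{rr}-C_{nn})=4(\rho_{rr}-c^2\rho_{nn}).
\label{defOmega}
\end{equation}
It combines $\cA$ with the transverse correlation $C_{rr}-C_{nn}$ of Refs.~\cite{BT1,BT2}.

\section{Scattering Amplitude}

The energy-momentum tensor of massless incoming partons is conserved and traceless. The sum over KK gravitons thus reduces to \cite{GRW}
\begin{equation}
{\cal M}_G={\cal S}(s)\,T^{\mu\nu}_{\rm in}T_{\mu\nu}^{\rm out},\qquad
{\cal S}(s)=-\sum_n\frac{\Lambda_n^{-2}}{s-m_n^2+im_n\Gamma_n},
\label{KK}
\end{equation}
where $1/\Lambda_n$ is the coupling of the $n$-th mode. We define
\begin{equation}
F(s)=s^2{\cal S}(s)/8
\end{equation}
and allow $F$ to be any complex function. The ADD parametrization of Ref.~\cite{AOSS1} is $F=\pi\lambda s^2/2M_D^4$ with $\lambda=\pm1$.

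We include gluon, photon and $Z$ exchange. We take four massless incoming flavors and neglect $V_{td}$, $V_{ts}$ and the $Z$ width. The QCD coupling is $g$. With $a_f=T^3_f$ and $v_f=T^3_f-2Q_f\sin^2\theta_W$, the electroweak couplings for a quark of chirality $h=\pm1$ appear in the real combinations
\begin{equation}
\begin{gathered}
X_h=e^2Q_qQ_t+\zeta v_t(v_q-ha_q),\qquad Z_h=\zeta a_t(a_q-hv_q),\\
\zeta=\frac{e^2}{\sin^22\theta_W}\,\frac{s}{s-M_Z^2}.
\end{gathered}
\end{equation}

All amplitudes are built from three types of spin vector,
\begin{equation}
\begin{gathered}
\ket{O_h}=\tau\left(h\ket0+\beta\ket k\right),\qquad
\ket{A_h}=\ket r+ihc\ket n,\\
\ket{V_h}=c\ket r+ih\ket n+\tau\sin\theta\ket k .
\end{gathered}
\label{vectors}
\end{equation}
We label the initial state by its angular momentum $J_z$. Up to a phase for each initial state, the Appendix gives
\begin{align}
{\cal M}(gg,\,J_z=0)&=\sqrt2\,g^2{\cal C}^{ab}\ket{O_h},\label{amp0}\\
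{\cal M}(gg,\,J_z=2h)&=\sqrt2\left(g^2{\cal C}^{ab}+2F\delta^{ab}\right)\beta\sin\theta\,\ket{V_h},\label{amp2}\\
{\cal M}(q\bar q,\,J_z=h)&=-\sqrt2\left(g^2\,T^a\!\otimes T^a\ket{V_h}+1\otimes1\,\ket{\psi_h}\right),\label{amp1}
\end{align}
where ${\cal C}^{ab}=(\{T^a,T^b\}+\beta c\,[T^a,T^b])/D$ and
\begin{equation}
\ket{\psi_h}=(X_h-2\beta cF)\ket{V_h}+\beta(Z_h+F)\ket{A_h}.
\label{psi}
\end{equation}
In QCD, the appearance of the same spin state in \eqref{amp2} and \eqref{amp1} is known from Ref.~\cite{MP}. The factorization of color and spin is discussed in Ref.~\cite{CHL}.

The color sums are $\sum\Tr{\cal C}^{ab\dagger}{\cal C}^{ab}=\frac43{\cal Y}$ and $\sum\Tr{\cal C}^{aa}=8/D$, with ${\cal Y}=(7+9\beta^2c^2)/D^2$. The octet and singlet terms in \eqref{amp1} do not interfere, and have color sums 2 and 9. Dividing by 256 and 36 for the initial averages, we obtain
\begin{align}
R^g&=G_0\sum_h\proj{O_h}+G_2\,\beta^2\sin^2\theta\sum_h\proj{V_h},\label{Rg}\\
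R^q&=\frac{g^4}{9}\sum_h\proj{V_h}+\frac12\sum_h\proj{\psi_h},\label{Rq}
\end{align}
where $G_0=g^4{\cal Y}/96$ and
\begin{equation}
G_2=G_0+\frac{g^2\re F}{4D}+\frac34|F|^2
=\frac{g^4(5+9\beta^2c^2)}{96D^2}+\frac34\left|F+\frac{g^2}{6D}\right|^2 .
\label{G2}
\end{equation}
For $e=0$ and real $F$, these reproduce the helicity rates in Sec.~3 of Ref.~\cite{AOSS1}, apart from one factor.\footnote{The QCD part of the like-helicity $gg$ rate is printed in Refs.~\cite{AOSS1,AOSS2} with an extra overall $\beta^2$, which would remove the $S$ wave at threshold. Our sign for the interference term agrees with Ref.~\cite{AOSS1} and is opposite to the one printed in Ref.~\cite{AOSS2}.}

\section{Analytic Results}

\paragraph{Decoupling of the helicity asymmetry.}
The second form in \eqref{G2} shows that $G_2\ge\frac57G_0$ for every complex $F$, since the graviton can cancel only the color-singlet part of the QCD amplitude. From \eqref{Rg},
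\begin{equation}
\frac{R^g_{00}+R^g_{kk}}{R^g_{rr}+R^g_{nn}}
=\frac{m_t^2}{p_T^2}\;\frac{(1+\beta^2)G_0/G_2+\beta^2\sin^4\theta}{1+c^2}\le\frac{19}{5}\frac{m_t^2}{p_T^2}.
\label{ratio}
\end{equation}
Every vector in \eqref{Rq} has the form $\ket\phi=a\ket{V_h}+b\ket{A_h}$, with components
\begin{equation}
\phi_0=0,\qquad\phi_r=ca+b,\qquad\phi_n=ih(a+cb),\qquad\phi_k=a\tau\sin\theta .
\label{components}
\end{equation}
These obey $\phi_k=-\tau(ih\phi_n+c\phi_r)/\sin\theta$. By the Cauchy-Schwarz inequality,
\begin{equation}
|\phi_k|^2\le\beta^2(1+c^2)\frac{m_t^2}{p_T^2}\left(|\phi_r|^2+|\phi_n|^2\right),
\end{equation}
which is stronger than \eqref{ratio}. The inequality $R_{00}+R_{kk}\le(19m_t^2/5p_T^2)(R_{rr}+R_{nn})$ is linear in $R$, so it survives the sum over channels and phase space. For any sample with top transverse momenta of at least $p_T$, we conclude that
\begin{equation}
0\le1+\cA\le\frac{38\,m_t^2}{5p_T^2+19m_t^2},\qquad\text{and hence}\qquad
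|\cA-\cA_{\rm SM}|\le\frac{38\,m_t^2}{5\,p_T^2}.
\label{ceiling}
\end{equation}
This holds for every KK spectrum, on or off resonance, and for all PDFs. The constant in \eqref{ratio} cannot be lowered, because it is approached for $c=0$, $F=-g^2/6$ and $\beta\to1$. At fixed angle and fixed $\sqrt s/M_D$, the signal in $\cA$ thus falls at least as fast as $m_t^2/M_D^2$.

\paragraph{The sum rule and its violation.}
Neither $\ket{O_h}$ nor $\ket{V_h}$ contributes to $R_{rr}-c^2R_{nn}$. In QCD we therefore have $\Omega=0$, that is,
\begin{equation}
(1+\cos^2\theta)(C_{rr}-C_{nn})=\sin^2\theta\,(1+C_{kk}),
\label{sumrule}
\end{equation}
for every energy, top mass, coupling and mixture of initial states.

This is the only such relation among the diagonal correlations with energy-independent coefficients. To see this, write a relation as $\sum_iw_iR_{ii}=0$, $i=0,r,n,k$. If it holds for all luminosities, it holds separately for $\ket{O_h}$ and $\ket{V_h}$. The first requires $w_0+\beta^2w_k=0$ for all $\beta$, so $w_0=w_k=0$. The second then requires $w_n=-c^2w_r$.

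In the full theory only $\ket{\psi_h}$ contributes to $\Omega$. From \eqref{components},
\begin{equation}
|\phi_r|^2-c^2|\phi_n|^2=\sin^2\theta\left[2c\,\re(ab^*)+(1+c^2)|b|^2\right].
\end{equation}
We insert $a=X_h-2\beta cF$ and $b=\beta(Z_h+F)$. The term containing $X_h$ is odd in $c$ and drops out. The rest gives
\begin{equation}
\Omega=\frac{4\beta^2\sin^2\theta}{\Tr R}\sum_qL_q\left[(1-3c^2)|F|^2+2z_q\sin^2\theta\,\re F+y_q(1+c^2)\right],
\label{Omega}
\end{equation}
with $z_q=\frac12\sum_hZ_h=\zeta a_ta_q$ and $y_q=\frac12\sum_hZ_h^2=\zeta^2a_t^2(a_q^2+v_q^2)$. For $s\gg M_Z^2$ one has $z_u=-z_d\simeq0.034$ and $y_q<0.002$. In contrast to \eqref{ceiling}, the graviton terms remain finite as $m_t/p_T\to0$.

The small SM term $y_q$ can be removed exactly. Over $-1\le c\le1$, the integrals of $(5-21c^2)\sin^2\theta$ against $1-3c^2$, $\sin^2\theta$ and $1+c^2$ are $64/15$, $32/15$ and $0$. Hence
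\begin{equation}
{\cal N}(s)\equiv\int_{-1}^1dc\,(5-21c^2)\,\Omega\,\frac{d\sigma}{ds\,dc}
=\frac{8\beta^3}{15\pi s}\sum_qL_q\left(|F|^2+z_q\re F\right).
\label{moment}
\end{equation}
This vanishes in the Born-level SM for all PDFs and in every mass bin. With a cut $|c|<c_0$, the SM value stays zero if $5-21c^2$ is replaced by any even weight orthogonal to $1-c^4$ on that interval.

The imaginary part of $F$ has its own null test. Eq.~\eqref{components} gives $\re(\phi_r\phi_n^*)=h\sin^2\theta\,\im(ba^*)$, and for $\ket{\psi_h}$ we have $\im(ba^*)=\beta(X_h+2\beta cZ_h)\im F$. Keeping the even part and using \eqref{dictionary}, we find
\begin{equation}
C_{rn}=C_{nr}=\frac{2\beta\zeta v_t\sin^2\theta}{\Tr R}\;\im F\;\sum_qL_qa_q .
\end{equation}
In the ADD model, $\im F$ is fixed by the density of modes at mass $\sqrt s$. It does not depend on how the KK sum is cut off above that mass.

\paragraph{Optimality.}
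We now set $e=0$, as in Refs.~\cite{AOSS1,AOSS2}. Among all spin observables with eigenvalues in $[-1,1]$, the largest possible shift of the expectation value is the trace norm $\|\rho-\rho_{\rm SM}\|_1$. In evaluating it we allow $\rho$ and $\rho_{\rm SM}$ to have different PDFs.

Let $\epsilon=(1+\cA)/2$ and $\hat\rho=(\rho_{rr}\proj r+\rho_{nn}\proj n)/(1-\epsilon)$. By \eqref{defOmega},
\begin{equation}
\hat\rho_{rr}=\frac{c^2}{1+c^2}+\frac{\Omega}{2(1+c^2)(1-\cA)},\qquad
\|\hat\rho-\hat\rho_{\rm SM}\|_1=\frac{|\Omega|}{(1+c^2)(1-\cA)} .
\end{equation}
After the sum over $h$, the only off-diagonal elements of $\rho$ are $\rho_{rk}=\rho_{kr}$. Therefore $\|\rho-\hat\rho\|_1\le2\epsilon+2|\rho_{rk}|$, and \eqref{ceiling} gives $\epsilon\le19m_t^2/5p_T^2$.

It remains to bound $\rho_{rk}$. For $\ket{V_h}$ we have $|\phi_r\phi_k|\le|c|(m_t/p_T)\langle\phi|\phi\rangle$. The graviton vector $\ket{\psi_h}$ is proportional to
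\begin{equation}
2c\ket{V_h}-\ket{A_h}=\cos2\theta\ket r+ihc\ket n+\tau\sin2\theta\ket k .
\end{equation}
It obeys the same bound with an extra factor 2, because $\sin^2\theta\,|\cos2\theta|\le\cos^22\theta+c^2$. Indeed, with $t=\cos2\theta$, the difference of the two sides is $(1+t)^2/2$ for $t<0$ and $(1+3t^2)/2$ for $t\ge0$. Thus $|\rho_{rk}|\le2|c|m_t/p_T$ in general, and $|\rho_{rk}|\le|c|m_t/p_T$ in the SM. The triangle inequality now yields
\begin{equation}
\left|\;\|\rho-\rho_{\rm SM}\|_1-\frac{|\Omega|}{(1+c^2)(1-\cA)}\right|\le6|c|\frac{m_t}{p_T}+16\frac{m_t^2}{p_T^2},
\label{optimal}
\end{equation}
uniformly in $F$ and in the luminosities.

The operator $4(\proj r-c^2\proj n)$, whose expectation value is $\Omega$, has eigenvalues in $[-4c^2,4]$. When this interval is mapped onto $[-1,1]$, its shift becomes $|\Omega|/2(1+c^2)$. Since $\cA\to-1$ at large $p_T$, it attains the maximum in that limit.

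\paragraph{Reconstruction of the amplitude.}
We restore the electroweak terms. Eqs.~\eqref{Rg} and \eqref{Rq} give
\begin{equation}
\begin{gathered}
R_{00}=2L_g\tau^2G_0,\qquad R^g_{nn}=2G_2\beta^2\sin^2\theta,\\
R^q_{nn}=\frac{2g^4}9+\frac12\sum_h\left|X_h+\beta c\,(Z_h-F)\right|^2 .
\end{gathered}
\end{equation}
The singlet rate is unaffected by gravitons, so it measures the gluon luminosity. The even part of $R^q_{nn}$ is linear in $c^2$, and hence in $D$. Consider the measurable quantity
\begin{equation}
H\equiv{\cal Y}\left(\frac{\rho_{nn}}{\rho_{00}}-\frac{p_T^2}{m_t^2}\right)
={\cal Y}\left(\frac{1+C_{rr}+C_{kk}-C_{nn}}{1-C_{rr}-C_{kk}-C_{nn}}-\frac{p_T^2}{m_t^2}\right).
\end{equation}
Using \eqref{G2} and $p_T^2/m_t^2=D/\tau^2-1$, we obtain for $L_g>0$
\begin{align}
H&=\left(\frac D{\tau^2}-1\right)\left(\frac{24\,\re F}{g^2D}+\frac{72|F|^2}{g^4}\right)+\frac{48}{g^4\tau^2}\sum_q\frac{L_q}{L_g}R^q_{nn}\nonumber\\
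&=-\frac{24\,\re F}{g^2D}+h_0+h_1D ,
\end{align}
where $h_0$ and $h_1$ do not depend on the angle. They contain all the dependence on the PDFs, the electroweak couplings and $|F|^2$, and a second divided difference removes them. For three distinct values of $|c|$ at the same $s$,
\begin{equation}
\re F(s)=-\frac{g^2}{24}\,D_1D_2D_3\sum_{i=1}^3\frac{H_i}{\prod_{j\ne i}(D_i-D_j)} .
\label{inversion}
\end{equation}
This is exact in $F$ and $m_t$. In the ADD model it gives $\lambda/M_D^4$, including its sign. Only normalized correlations enter, so any efficiency depending on $s$ and $\theta$ alone cancels.

Eq.~\eqref{inversion} also holds if $q\bar q\to t\bar t$ receives further $s$-channel spin-1 exchanges with vector and axial couplings, such as a $Z'$ or a KK gluon. These add angle-independent multiples of $\ket{V_h}$ and $\ket{A_h}$ to the amplitude, and so change only $h_0$ and $h_1$.

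\paragraph{Limits on the interference with QCD.}
Finally we set $e=0$ again and work to first order in real $F$. Put $U=\sum_h\proj{V_h}$. Since $\beta^2\sin^2\theta/D=p_T^2/(p_T^2+m_t^2)$, we have
\begin{equation}
R-R_{\rm SM}=\frac{g^2F}{4}L_g\left(1-\frac{m_t^2}{p_T^2+m_t^2}\right)U .
\label{linear}
\end{equation}
The first term is precisely the effect of raising $\sum_qL_q$ by $9FL_g/4g^2$, in both its angular and its spin dependence. Any observable whose SM value is independent of the luminosities therefore sees only the second, mass-suppressed term. In particular, the precision needed to use \eqref{inversion} at high energy reflects a limitation of every such method. The terms in \eqref{moment} avoid this suppression because they are quadratic in $F$ or electroweak.

Suppose instead that the luminosities are known exactly. At a given kinematic point, write $R=R_O+R_V$, where $R_O=L_gG_0\sum_h\proj{O_h}$ and $R_V\propto U$. By \eqref{linear}, $\partial R/\partial F=\kappa R_V$ at $F=0$ for some number $\kappa$.

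The most general spin measurement, in any decay channel, is a set of positive operators $E_j$ with $\sum_jE_j=1$. Its counts are Poisson distributed with means proportional to $\Tr E_jR$. Omitting the common normalization, the Fisher information on $F$ is
\begin{equation}
I_{\rm spin}=\kappa^2\sum_j\frac{(\Tr E_jR_V)^2}{\Tr E_jR_O+\Tr E_jR_V}\le\kappa^2\,\Tr R_V .
\end{equation}
Counting events without regard to spin gives $I_{\rm rate}=\kappa^2(\Tr R_V)^2/\Tr R$. Quark annihilation only increases $\Tr R_V$, so
\begin{equation}
\frac{I_{\rm spin}}{I_{\rm rate}}\le1+\frac{\Tr R_O}{\Tr R_V}
\le1+\frac{1+\beta^2}{2-\beta^2\sin^2\theta}\,\frac{m_t^2}{p_T^2}\le1+\frac{2m_t^2}{p_T^2}.
\label{fisher}
\end{equation}

The constant 2 is sharp. Take $L_q=0$ and measure the projector $\Pi$ onto the span of $\ket{V_\pm}$, for which $I_{\rm spin}/I_{\rm rate}=\Tr R/(\Tr R_V+\Tr\Pi R_O)$. At fixed $c\ne0$ and $\tau\to0$, we have $\Tr\Pi R_O/\Tr R_O\to0$. The coefficient of $m_t^2/p_T^2$ then tends to $2/(1+c^2)$, and $c$ can be arbitrarily small.

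Fisher information on $\lambda/M_D^4$ adds over kinematic points, so the last bound in \eqref{fisher} applies to any sample with a $p_T$ cut. In this linear regime the statistical reach in $M_D$ scales as $I^{1/8}$. For $p_T>500$ GeV, no spin analysis can extend the reach of the differential cross section by as much as 3\%.

\section{Numerical Results}

We illustrate the gain of $\Omega$ over $\cA$ by direct substitution into the formulas above. We take $m_t=175$ GeV, $\alpha_s=0.1074$, $\lambda=1$ and $e=0$, as in Ref.~\cite{AOSS1}. We choose $\theta=\pi/2$ and $\sqrt s=0.6M_D$, so that $F=0.204$, and use the reference ratio $\sum_qL_q=L_g$. With $N_0=\beta^2G_2+g^4/9$,
\begin{equation}
(R_{00},R_{rr},R_{nn},R_{kk})\propto\left(\tau^2G_0,\ \tfrac12\beta^2F^2,\ N_0,\ \tau^2(\beta^2G_0+N_0)\right).
\end{equation}

For any matrix $W$, the distribution \eqref{leptons} gives $\langle(9\,\ell^+\!\cdot W\cdot\ell^-)^2\rangle=9\,\Tr WW^T$. The moment estimators of $\cA$ and $\Omega$ therefore have SM variances $9-\cA_{\rm SM}^2$ and $27-1=26$ per event. The numbers of events needed for equal significance are in the ratio
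\begin{equation}
\frac{N_\cA}{N_\Omega}=\frac{9-\cA_{\rm SM}^2}{26}\,\frac{\Omega^2}{(\cA-\cA_{\rm SM})^2}.
\end{equation}
Table~\ref{tab} shows that $\Omega$ is nearly independent of $M_D$, while this ratio grows as $M_D^4$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
$M_D$ [TeV]&$\sqrt s$ [TeV]&$\cA-\cA_{\rm SM}$&$\Omega$&$N_\cA/N_\Omega$\\
\hline
2&1.2&$-0.032$&0.154&8\\
5&3&$-0.0066$&0.177&$2.2\times10^2$\\
15&9&$-0.00077$&0.181&$1.7\times10^4$\\
\hline
\end{tabular}
\caption{Signals at $\theta=\pi/2$ for equal quark and gluon luminosities.}
\label{tab}
\end{table}

The table compares two observables on the same events and is not a projection for the LHC. A $5\sigma$ effect at $\Omega\simeq0.18$ needs about $2\times10^4$ dilepton events with this estimator. Moreover, dijet angular distributions already exclude virtual graviton exchange up to 13.4 TeV \cite{CMSdijet}, in a convention whose scale equals $M_D$ for $\lambda=1$. The last row thus refers to a future hadron collider.

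\section{Conclusion}

We have analyzed the Born-level $t\bar t$ spin state for an arbitrary tower of KK gravitons and arbitrary PDFs. The helicity asymmetry loses its sensitivity as $m_t^2/p_T^2$. The violation of the sum rule \eqref{sumrule} does not, and for QCD plus gravitons it is asymptotically the largest deviation that any spin observable can show. The moment \eqref{moment} is a null test of the SM, and \eqref{inversion} recovers the real part of the graviton amplitude without PDFs. By \eqref{fisher}, spins add little statistical power on the interference with QCD at large $p_T$. Their main use is to distinguish graviton exchange from a change in the parton luminosities.

We have not computed higher-order corrections, which are needed before a comparison with data. At $\theta=\pi/2$ the QCD Born amplitudes have no $\ket r$ component, so their interference with one-loop amplitudes does not contribute to $\Omega=4\rho_{rr}$. Real emission can contribute at order $\alpha_s$, and color-singlet QCD loops can add to the term linear in $F$.

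\appendix
\section*{Appendix: Calculation of the amplitudes}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The incoming momenta are $k_{1,2}=\omega(1,\pm\hat z)$ with $\omega=\sqrt s/2$. The top and antitop momenta are $k_3$ and $k_4$. In the Dirac representation,
\begin{equation}
u=\sqrt{\omega+m_t}\begin{pmatrix}\xi\\ \chi\sigma_k\xi\end{pmatrix},\quad
v=\sqrt{\omega+m_t}\begin{pmatrix}-\chi\sigma_k\eta\\ \eta\end{pmatrix},\quad \chi=\frac{\beta\omega}{\omega+m_t}.
\end{equation}
Here $\eta=i\sigma_2\bar\xi^{\,*}$, where $\bar\xi$ is the antitop spin state. An amplitude $\xi^\dagger M\eta$ then represents the state $\sqrt2(M\otimes1)\ket0$. We omit the factor $\sqrt2$ below.

For a spatial vector $\vec w$, let $\ket{\vec w}=\sum_iw_i\ket i$, and let $P$ multiply the $k$ component by $\tau$. Multiplying out the spinors gives
\begin{equation}
\begin{aligned}
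\bar u\gamma^0v&=0,&\qquad \bar u\,\vec w\cdot\vec\gamma\,v&=\sqrt s\,P\ket{\vec w},\\
\bar u\gamma^0\gamma_5v&=\sqrt s\,\tau\ket0,&\qquad \bar u\,\vec w\cdot\vec\gamma\gamma_5v&=i\sqrt s\,\beta\,\ket{\hat k\times\vec w}.
\end{aligned}
\label{bilinears}
\end{equation}
For $\vec w_h=\hat x+ih\hat y$, we have $P\ket{\vec w_h}=\ket{V_h}$ and $i\ket{\hat k\times\vec w_h}=h\ket{A_h}$. We also need
\begin{equation}
P\ket{\hat z}=\tau c\ket k-\sin\theta\ket r,\qquad \sin\theta\,P\ket{\hat z}=c\ket{V_h}-\ket{A_h}.
\label{Pz}
\end{equation}
The top tensor is $T^{\mu\nu}_{\rm out}=\frac14(J'^\mu p'^\nu+J'^\nu p'^\mu)$, with $J'^\mu=\bar u\gamma^\mu v$ and $p'=k_3-k_4=(0,\sqrt s\beta\hat k)$.

For quark annihilation, the incoming current is $J=\sqrt s\,(0,\vec w_h)$ up to a phase. The tensor $T_{\rm in}$ has the same form as $T_{\rm out}$, with $J$ and $p=k_1-k_2$. Vector exchange gives the couplings times $J\cdot J'/s=-\ket{V_h}$. With the axial current in \eqref{bilinears}, the photon and $Z$ together give $-X_h\ket{V_h}-\beta Z_h\ket{A_h}$. The graviton gives
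\begin{align}
\frac{\cal S}{8}\left[(J\cdot J')(p\cdot p')+(J\cdot p')(J'\cdot p)\right]
&=F\beta\left(c\ket{V_h}+\sin\theta\,P\ket{\hat z}\right)\nonumber\\
&=F\beta\left(2c\ket{V_h}-\ket{A_h}\right).
\end{align}
This proves \eqref{amp1} and \eqref{psi}.

For gluon fusion we take polarizations $\epsilon_i=(0,\vec e_i)$ transverse to the beam. After use of the Dirac equation, the three QCD diagrams give
\begin{equation}
{\cal M}_{\rm QCD}=\frac{2g^2}{s}\left[\frac{T^aT^bN_1}{1-\beta c}+\frac{T^bT^aN_2}{1+\beta c}\right]-g^2[T^a,T^b]\,(\vec e_1\cdot\vec e_2)\,P\ket{\hat z},
\label{QCD}
\end{equation}
where
\begin{equation}
N_1=\bar u\left[2(\epsilon_1\cdot k_3)(\gamma\cdot\epsilon_2)+(\gamma\cdot k_1)(\gamma\cdot\epsilon_1)(\gamma\cdot\epsilon_2)\right]v,
\end{equation}
and $N_2$ follows from $1\leftrightarrow2$. The gluon tensor is obtained from $T^{ij}=-E^iE^j-B^iB^j+\frac12\delta^{ij}(E^2+B^2)$ and the corresponding $T^{0\mu}$. One keeps the terms bilinear in the two waves, with $\vec E_i=i\omega\vec e_i$ and $\vec B_i=i\vec k_i\times\vec e_i$.

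For $J_z=2h$ we have $\vec e_1=\vec e_2=\vec e=\vec w_h/\sqrt2$ and $\vec e\cdot\vec e=0$. Then $N_1=N_2=\frac s2\beta\sin\theta\ket{V_h}$, and the last term in \eqref{QCD} vanishes. Since $\vec B_1=-\vec B_2=h\omega\vec e$, the only nonzero components of the gluon tensor are $T^{ij}_{\rm in}=s\,e^ie^j\delta^{ab}$. Hence
\begin{equation}
{\cal M}_G=\tfrac12{\cal S}s\,(\vec e\cdot\vec J\,')(\vec e\cdot\vec p\,')\,\delta^{ab}=2F\beta\sin\theta\,\delta^{ab}\ket{V_h},
\end{equation}
which proves \eqref{amp2}.

For $J_z=0$ we have $\vec e_1=\vec w_h/\sqrt2$ and $\vec e_2=\vec w_{-h}/\sqrt2$. Both waves now satisfy $\vec B_i=-ih\vec E_i$, so $T^{\mu\nu}_{\rm in}=0$. The products of three Dirac matrices in $N_{1,2}$ reduce to $-(\gamma\cdot k_{1,2})(1-h\gamma_5)$. Eqs.~\eqref{bilinears} and \eqref{Pz} give
\begin{align}
\frac2sN_{1,2}&=\beta\sin\theta\ket{V_{\mp h}}\pm P\ket{\hat z}+h\tau\ket0\pm ih\beta\sin\theta\ket n\nonumber\\
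&=\ket{O_h}\pm(1\mp\beta c)P\ket{\hat z}.
\end{align}
The terms in $P\ket{\hat z}$ cancel in \eqref{QCD}, leaving \eqref{amp0}.

\end{document}
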